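\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\frakC}{\mathfrak{C}}
\newcommand{\frakD}{\mathfrak{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hb}{\bar H^m_{b,\mathrm{dR}}(M)}
\newcommand{\PDO}{\Psi\mathrm{DO}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Symb}{\operatorname{Symb}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\aind}{\operatorname{a-ind}}
\newcommand{\tind}{\operatorname{t-ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\str}{\operatorname{str}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
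\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thomthm}{Thom Isomorphism Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the index theorem for\\
pseudodifferential operators on open manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Engel extended Roe's index theorem on open manifolds from Dirac operators to
elliptic pseudodifferential operators. We give a short proof of his theorem.
The earlier proofs reach Dirac operators through Poincar\'e duality for uniform
$K$-homology. We reach them by an Eilenberg swindle in the cotangent variable,
followed by the classical Thom isomorphism over a compactification of the
manifold.
\end{abstract}

\section{Introduction}

\subsection*{Index theorem on open manifolds}

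On a closed manifold, the Atiyah--Singer theorem \cite{AS} writes the Fredholm
index of an elliptic operator as the integral of a characteristic form. On an
open manifold neither side need exist. Roe \cite{Roe} found a substitute for
graded operators $D$ of Dirac type on an amenable $m$-manifold $M$ of bounded
geometry. He averages the supertrace of a smoothing kernel along a F{\o}lner
sequence, and shows that the result is the average of the topological index
class $I_t(D)$, the constant term of the heat expansion.

Averaging factors through the reduced bounded de Rham cohomology $\Hb$. This is
the space of bounded smooth $m$-forms modulo the sup-norm closure of those which
are differentials of bounded forms. It is a normed space.

In his thesis \cite{Eng14}, Engel assigned two classes in $\Hb$ to a graded,
symmetric, elliptic pseudodifferential operator $P$. Both start from the class
$[P]$ in \v{S}pakula's uniform $K$-homology $K_0^u(M)$ \cite{Spa}. The analytic
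index class $\aind(P)$ is the trace density of the image of $[P]$ under the
assembly map. For the topological index class one has to write
\begin{equation}\label{eq:cap}
[P]=([E]-[F])\cap[D]\in K_0^u(M)
\end{equation}
with a graded operator $D$ of Dirac type and bundles $E,F$ of bounded geometry.
Then $\tind(P):=I_t(D_E)-I_t(D_F)$, where $D_E$ and $D_F$ are the twisted
operators. The existence of such a presentation is part of his theorem, and so
is the independence of $\tind(P)$ from it.

\begin{mainthm}[Engel {\cite[Section 6.4]{Eng14}}]
Let $M$ be an even-dimensional spin$^c$ manifold of bounded geometry, and let
$P\in\PDO^k(S)$ be graded, symmetric and elliptic, of order $k\ge1$.

Then $[P]$ has a presentation \eqref{eq:cap} in which $D$ is the spin$^c$ Dirac
operator, and every presentation \eqref{eq:cap} gives
\[\tind(P)=\aind(P)\in\Hb .\]
\end{mainthm}

Engel assumes that $M$ is amenable, since otherwise $\Hb$ vanishes. Our proof
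does not use this assumption.

\subsection*{Outline of the argument and earlier work}

The main task is to find $E$ and $F$. In \cite{Eng14} they come from Poincar\'e
duality $K^0_u(M)\cong K_0^u(M)$. Its proof needs a uniform version of
Kasparov's technical theorem, an external product, homotopy invariance, a
triangulation and a Mayer--Vietoris induction. This theory is presented again in
\cite{Eng15,Eng19}. The more general index theorems of \cite{Eng18} combine it
with a uniform Thom isomorphism and cyclic cohomology. We use none of this, and
obtain $E$ and $F$ from the symbol in three steps.
\begin{enumerate}
\item One resolvent estimate replaces $P$ by the quantization of a symbol $a$ of
order zero.
\item The symbol $a$ need not become homogeneous at infinity. But it is the
product of a symbol that does and an everywhere invertible symbol $v$. The class
of $v$ vanishes by an Eilenberg swindle with the dilated symbols
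$v(x,2^{-n}\xi)$.
\item A homogeneous symbol extends over the Samuel compactification of $M$. Over
this compact space the ordinary Thom isomorphism produces $E$ and $F$.
\end{enumerate}
It then remains to check that $\aind$ is a homomorphism on $K_0^u(M)$, and to
compute it on Dirac operators with the heat kernel.

The ingredients have precedents. On closed manifolds, the reduction to twisted
Dirac operators by the Thom isomorphism is classical
\cite[Section III.13]{LM}, \cite{BD}, and Wang \cite{Wang} reduces to Dirac
operators through the symbol class for cocompact actions. Step~1 follows Seeley's
method of parametrices with a parameter \cite{See}. H\"ormander
\cite[Section 19.2]{Hor} dilates the cotangent variable to compute indices of
non-homogeneous symbols on closed manifolds. Our swindle is modelled on the one
for a ray in coarse geometry \cite{HRY,EM}. The Samuel compactification occurs in
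\cite[Section 5.6]{Eng14}, where it serves to extend functions, and our embedding
of bundles into trivial ones is essentially that of \cite[Section 5.2]{Eng14}.
Section~\ref{sec:indices} is a version of Roe's argument in which no average is
taken; compare \cite{BW,Whyte}. The contribution of this note is the use of
Steps~2 and~3 in place of duality.

\subsection*{Overview of the sections}

Section~\ref{sec:pdo} fixes the calculus. Steps~1 and~2 are in
Section~\ref{sec:khom} and Step~3 is in Section~\ref{sec:kth}.
Section~\ref{sec:indices} treats the analytic index and Section~\ref{sec:thm}
concludes. From \cite{Eng14} we take only definitions. We quote four standard
tools, each stated where it is needed: the pseudodifferential calculus under
bounded geometry, the Thom isomorphism for compact spaces, the density theorem in
$K$-theory, and the basic wave and heat kernel estimates for Dirac operators.

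\section{Pseudodifferential operators}\label{sec:pdo}

\subsection*{Bounded geometry}

Throughout, $M$ is a connected oriented Riemannian manifold without boundary, of
even dimension $m$. It has \emph{bounded geometry}: its injectivity radius is
positive and its curvature is $C_b^\infty$. Here $C_b^\infty$ means bounded
together with all covariant derivatives. Every bundle over $M$ carries a metric
and a compatible connection with $C_b^\infty$ curvature. We write $H^s$ for the
Sobolev spaces of sections, $s\in\mathbb Z$.

\begin{defn}[Test families, uniform approximability]
A \emph{test family} is a subset of $C_c^\infty(M)$ which is bounded in
$C_b^\infty(M)$ and whose members have supports of uniformly bounded diameter.

A set of operators is \emph{uniformly approximable} if for each $\delta>0$ there
is an $N$ such that every member is within $\delta$ of an operator of rank at
most $N$.
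\end{defn}

We use the usual local description of bounded geometry
\cite[Section 2]{Roe}, \cite[Appendix 1]{Shu}. Fix $\varepsilon>0$ small compared
with the injectivity radius and a maximal $\varepsilon$-separated set $\{x_j\}$,
and put $B_j=B_{2\varepsilon}(x_j)$. A ball of given radius meets boundedly many
$B_j$. The transition functions between normal charts, and between radially
parallel orthonormal frames, have uniformly bounded derivatives. There is a test
family of real functions $\varphi_j\in C_c^\infty(B_j)$ with
$\sum_j\varphi_j^2=1$.

Sobolev norms can be computed in these charts. Comparison with Fourier series on
a torus therefore gives, as $f$ runs through a test family:
\begin{enumerate}
\item[(S1)] the multiplications $f\colon H^1\to L^2$ are uniformly approximable;
\item[(S2)] the multiplications $f\colon L^2\to H^{-m-1}$ have uniformly bounded
trace norms.
\end{enumerate}

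\subsection*{Symbols and operators}

An operator has \emph{order $r$} if it is bounded $H^{s+r}\to H^s$ for all $s$.
It is \emph{smoothing} if it has every order.

\begin{defn}[Symbols, pseudodifferential operators]
The Fr\'echet space $\Symb^r(E,F)$ consists of the smooth homomorphisms
$a(x,\xi)\colon E_x\to F_x$ over $T^*M$ such that
\[\|\partial_x^\alpha\partial_\xi^\beta a\|\le
C_{\alpha\beta}\langle\xi\rangle^{r-|\beta|},\qquad
\langle\xi\rangle=(1+|\xi|^2)^{1/2},\]
in the chart and frames over $B_j$, with constants independent of $j$. We call
$a$ \emph{elliptic} if there are $R$ and $C$ such that $a$ is invertible with
$\|a^{-1}\|\le C\langle\xi\rangle^{-r}$ for $|\xi|\ge R$.

The class $\PDO^k(S)$ consists of the operators $P_{-\infty}+\sum_jP_j$ on $S$,
where $P_{-\infty}$ is smoothing and the $P_j$ are pseudodifferential operators
supported in $B_j$ whose symbols satisfy the above estimates with $r=k$,
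uniformly in $j$.\footnote{The two classes in \cite[Section 3.1]{Eng14} also
impose off-diagonal decay on $P_{-\infty}$. We do not need it, so both classes
are covered.} Such an operator is \emph{elliptic} if its principal symbol in
$\Symb^k/\Symb^{k-1}$ has an elliptic representative.
\end{defn}

Let $a_j$ be the local expression of a symbol $a$ over $B_j$, and set
\[\Op(a)=\sum_j\varphi_j\,a_j(x,-i\partial)\,\varphi_j,\qquad
\Delta(a,b)=\Op(a)\Op(b)-\Op(ab).\]
The operator $\Op(a)$ enlarges supports by at most $4\varepsilon$, and
$\Op(g)=g$ for a $C_b^\infty$ bundle map $g$. We need only the first-order part
of the calculus. It is the Euclidean calculus \cite[Section 18.1]{Hor} summed
over the charts; see \cite{Kor,Shu}.
\begin{enumerate}
\item[(C1)] $\Op$ is continuous from $\Symb^r$ to the bounded operators
$H^{s+r}\to H^s$.
\item[(C2)] $\Delta$ is a continuous bilinear map from
$\Symb^r\times\Symb^{r'}$ to the bounded operators $H^{s+r+r'-1}\to H^s$.
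\item[(C3)] If $p$ represents the principal symbol of $P\in\PDO^k(S)$, then
$P-\Op(p)$ has order $k-1$. If $P$ is symmetric and \emph{graded}, meaning odd
for a grading $S=S^+\oplus S^-$, then $p$ can be chosen self-adjoint and odd.
\end{enumerate}

A graded \emph{Dirac bundle} has a parallel grading and a parallel Clifford
multiplication $c(\xi)$, which is odd and skew-adjoint with $c(\xi)^2=-|\xi|^2$.
Its operator $D=c\circ\nabla$ is said to be \emph{of Dirac type}. It lies in
$\PDO^1$ and has principal symbol $ic(\xi)$. A \emph{spin$^c$ structure} is a
graded Dirac bundle $\IS$ of rank $2^{m/2}$.\footnote{This is the reduced form of
the multigraded spinor bundle; see \cite[Section 6.1]{Eng14}.}

\section{Uniform $K$-homology}\label{sec:khom}

\subsection*{Definition and basic properties}

A \emph{module} is a separable Hilbert space with a representation of $C_0(M)$,
which we suppress from the notation.

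\begin{defn}[Uniform $K$-homology, {\cite{Spa}, \cite[Section 4.2]{Eng14}}]
A bounded operator $T$ between modules is \emph{uniformly pseudolocal}, written
$T\in\frakD$, if $\{[T,f]:f\in\Phi\}$ is uniformly approximable for every test
family $\Phi$. It is \emph{uniformly locally compact}, written $T\in\frakC$, if
the same holds for $\{fT,Tf:f\in\Phi\}$.

A \emph{cycle} is an operator $T\colon H^+\to H^-$ in $\frakD$ with
$T^*T-1\in\frakC$ and $TT^*-1\in\frakC$. The abelian group $K_0^u(M)$ is
generated by the unitary equivalence classes of cycles. The relations are
additivity under direct sums and invariance under norm continuous paths of
cycles.\footnote{Engel tests with uniformly Lipschitz functions. By mollification
in the charts these can be approximated uniformly by test families, so $\frakC$
and $\frakD$ are the same. His graded Fredholm modules are linearly homotopic to
the self-adjoint odd operators with corners $T$ and $T^*$.}
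\end{defn}

Directly from the definition, $\frakD$ is closed under sums, products, adjoints
and norm limits, and $\frakC$ is a closed $*$-ideal in it.

Call $T\in\frakD$ \emph{uniformly Fredholm} if it is invertible in $\frakD$
modulo $\frakC$. Then $T^*T\ge\delta$ modulo $\frakC$ for small $\delta>0$, and
$T\max(T^*T,\delta)^{-1/2}$ is a cycle. Modulo $\frakC$ this cycle does not
depend on $\delta$, and it agrees with $T$ if $T$ is a cycle. We denote its class
by $[T]$.

\begin{lem}\label{lem:rules}
For uniformly Fredholm operators the following hold.
\begin{enumerate}
\item[(a)] $[T]$ is constant along norm continuous paths. In particular it
depends only on $T$ modulo $\frakC$.
\item[(b)] $[T]=0$ if $T$ is invertible and intertwines the representations.
\item[(c)] $[TT']=[T]+[T']$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), a single $\delta$ works along a compact path. In (b), the countable sum
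$T^\infty$ is uniformly Fredholm and unitarily equivalent to $T\oplus T^\infty$.
For (c), the path
\[\begin{pmatrix}T&0\\0&1\end{pmatrix}
\begin{pmatrix}\cos t&-\sin t\\ \sin t&\cos t\end{pmatrix}
\begin{pmatrix}1&0\\0&T'\end{pmatrix},\qquad 0\le t\le\pi/2,\]
joins $T\oplus T'$ to an operator unitarily equivalent to $TT'\oplus1$.
\end{proof}

\begin{lem}\label{lem:op}
If $K$ and $K^*$ are bounded $L^2\to H^1$, then $K\in\frakC$. This applies to
every $K$ of order $-1$.

If $a\in\Symb^0$, then $\Op(a)\in\frakD$. If $a$ is also elliptic, then $\Op(a)$
is uniformly Fredholm.
\end{lem}

\begin{proof}
The first claim is (S1), together with duality of Sobolev spaces. For $f$ in a
test family, the commutators $[\Op(a),f]=\Delta(a,f)-\Delta(f,a)$ are uniformly
bounded $L^2\to H^1$. Each is unchanged by left multiplication with a suitable
member of a second test family, so (S1) applies again. If $a$ is elliptic, choose
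$b\in\Symb^0$ equal to $a^{-1}$ for large $|\xi|$. By (C1) and (C2), $\Op(b)$
inverts $\Op(a)$ modulo operators of order $-1$.
\end{proof}

For elliptic $a\in\Symb^0$ put $[a]=[\Op(a)]\in K_0^u(M)$. By the two lemmas,
$[a]$ depends only on the values of $a$ for large $|\xi|$, is constant along
continuous paths of elliptic symbols, and satisfies
\begin{equation}\label{eq:mult}
[a\oplus b]=[a]+[b],\qquad [ab]=[a]+[b].
\end{equation}

\subsection*{Homology classes of elliptic operators}

We now carry out Step~1. Fix the normalizing function
\begin{equation}\label{eq:chi}
\chi(t)=\frac2\pi\arctan t=\frac1\pi\int_1^\infty
\Big(\frac1{t+i\lambda}+\frac1{t-i\lambda}\Big)\,d\lambda .
\end{equation}

\begin{prop}\label{prop:resolvent}
Let $P\in\PDO^k(S)$, $k\ge1$, be graded, symmetric and elliptic, with $p$ as in
\textup{(C3)}. Then $P$ is self-adjoint on the domain $H^k$, and $f(P)\in\frakC$
for all $f\in C_0(\IR)$. Moreover, $\chi(p)$ is an elliptic element of $\Symb^0$
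and
\[\chi(P)-\Op(\chi(p))\in\frakC .\]
\end{prop}

\begin{proof}
Write $w=\langle\xi\rangle^k$. For real $\lambda$ with $|\lambda|\ge1$ put
$r_\lambda=(p+i\lambda)^{-1}$ and
$s_\lambda=r_\lambda+r_{-\lambda}=2p\,r_\lambda r_{-\lambda}$. Since $p$ is
self-adjoint and elliptic, $\|r_\lambda\|\le C(w+|\lambda|)^{-1}$. Every proper
derivative of $r_\lambda$ is a sum of products
$r_\lambda(\partial p)r_\lambda\cdots(\partial p)r_\lambda$ with at least two
factors $r_\lambda$, where each $\partial p$ is some derivative of $p$. Hence,
for all $\alpha$ and $\beta$,
\begin{equation}\label{eq:est}
\|\partial_x^\alpha\partial_\xi^\beta r_\lambda\|\le
\frac{C_{\alpha\beta}\,\langle\xi\rangle^{-|\beta|}}{w+|\lambda|},\qquad
\|\partial_x^\alpha\partial_\xi^\beta s_\lambda\|\le
\frac{C_{\alpha\beta}\,\langle\xi\rangle^{-|\beta|}\,w}{(w+|\lambda|)^2}.
\end{equation}
Integrating the second bound gives $\chi(p)\in\Symb^0$. This symbol is elliptic
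because the eigenvalues of $p$ stay away from zero for large $|\xi|$.

The first bound gives $r_\lambda\in\Symb^{-k}$. Since
$w+|\lambda|\ge\langle\xi\rangle^{k-1}|\lambda|^{1/k}$, it also gives
$r_\lambda=O(|\lambda|^{-1/k})$ in $\Symb^{1-k}$. So by (C1)--(C3) the operator
\[Z_\lambda:=(P+i\lambda)\Op(r_\lambda)-1
=(P-\Op(p))\Op(r_\lambda)+\Delta(p,r_\lambda)\]
has norm $O(|\lambda|^{-1/k})$ on $L^2$. Thus $P+i\lambda\colon H^k\to L^2$ is
onto for large $|\lambda|$, and the symmetric operator $P$ is self-adjoint on
$H^k$. Its resolvents and their adjoints are bounded $L^2\to H^k$, so they lie in
$\frakC$. By Stone--Weierstrass, so does $f(P)$ for $f\in C_0(\IR)$.

The operators
$K_\lambda=(P+i\lambda)^{-1}-\Op(r_\lambda)=-(P+i\lambda)^{-1}Z_\lambda$ lie in
$\frakC$, are norm continuous in $\lambda$, and have norm
$O(|\lambda|^{-1-1/k})$. By \eqref{eq:est} the integral
$\chi(p)=\frac1\pi\int_1^\infty s_\lambda\,d\lambda$ converges in $\Symb^k$.
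Therefore, on the dense subspace $H^k$,
\[\chi(P)-\Op(\chi(p))=\frac1\pi\int_1^\infty(K_\lambda+K_{-\lambda})\,d\lambda .\]
The right-hand side converges in norm, so it lies in $\frakC$.
\end{proof}

Write $T_+$ for the component $S^+\to S^-$ of an odd operator or symbol $T$. By
the proposition, $\chi(P)_+$ is a cycle. Its class is by definition $[P]$, and it
does not change if $\chi$ is replaced by another real odd continuous function
with limits $\pm1$. We have shown that
\begin{equation}\label{eq:class}
[P]=[\chi(p)_+].
\end{equation}

\begin{cor}\label{cor:cap}
$[E]\cap[D]=[D_E]$ for every graded $D$ of Dirac type and every bundle $E$.
\end{cor}

\begin{proof}
Let $\iota$ be a $C_b^\infty$ isometric embedding of $E$ into a trivial bundle;
one is constructed in Lemma~\ref{lem:extend}. The cap product is defined by the
operator $\iota^*(\chi(D)\otimes1)\iota$ \cite[Section 6.2]{Eng14}. By
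Proposition~\ref{prop:resolvent} and (C2), this operator and $\chi(D_E)$ both
equal $\Op(\chi(ic)\otimes1_E)$ modulo $\frakC$.
\end{proof}

\subsection*{Reduction to homogeneous symbols}

An invertible symbol such as $\langle\xi\rangle^{i}$ winds infinitely often, so
we cannot expect to contract it by a continuous path of symbols. Step~2 pushes it
out to $|\xi|=\infty$ instead.

\begin{lem}[Swindle]\label{lem:swindle}
Let $v\in\Symb^0(E,E)$ be invertible everywhere, with bounded inverse, and let
$v=1$ for $|\xi|\le1$. Then $[v]=0$.
\end{lem}

\begin{proof}
For $t\ge0$ put $v_t(x,\xi)=v(x,2^{-t}\xi)$. Since
$2^t\langle2^{-t}\xi\rangle\ge\langle\xi\rangle$, the symbols $v_t$, $v_t^{-1}$
and $\partial_tv_t$ are bounded in $\Symb^0$ uniformly in $t$. The symbols
$v_t^{\pm1}-1$ vanish for $|\xi|\le2^t$, so they are $O(2^{-t})$ in $\Symb^1$.
Now $\Delta(1,b)=\Delta(b,1)=0$. Hence (C2) gives, for $b$ in any bounded subset
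of $\Symb^0$, the following bound for norms on $L^2$:
\begin{equation}\label{eq:decay}
\|\Delta(v_t^{\pm1},b)\|+\|\Delta(b,v_t^{\pm1})\|\le C\,2^{-t}.
\end{equation}
On the countable sum of copies of $L^2(E)$ consider the bounded operators
\[W_t=\bigoplus_{n\ge0}\Op(v_{n+t}),\qquad W_t'=\bigoplus_{n\ge0}\Op(v_{n+t}^{-1}).\]

Let $f$ run through a test family. By \eqref{eq:decay} with $b=f$, the summands
of $[W_t,f]$ with $n\ge N$ together have norm $O(2^{-N})$, uniformly in $f$. The
first $N$ summands are uniformly approximable by Lemma~\ref{lem:op}. So
$W_t\in\frakD$, and likewise $W_t'\in\frakD$.

The summands of $W_tW_t'-1$ and $W_t'W_t-1$ are
$\Delta(v_{n+t}^{\pm1},v_{n+t}^{\mp1})$. They lie in $\frakC$ and tend to zero in
norm by \eqref{eq:decay}. So both sums lie in $\frakC$, and $W_t$ is uniformly
Fredholm.

Finally, $t\mapsto W_t$ is norm continuous by the bound on $\partial_tv_t$, and
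$W_0=\Op(v)\oplus W_1$. Thus $[W_1]=[W_0]=[v]+[W_1]$.
\end{proof}

Let $u\colon E\to F$ be a homomorphism over the unit cosphere bundle $S^*M$. Call
it \emph{regular} if its derivatives of each order are bounded, uniformly over
the charts. If $u$ is regular and has a bounded inverse, put
\[\langle u\rangle=[\theta(|\xi|)\,u(x,\xi/|\xi|)]\in K_0^u(M).\]
Here $\theta$ is a fixed smooth function which is $0$ near $0$ and $1$ on
$[1,\infty)$.

\begin{prop}\label{prop:homogeneous}
Let $a\in\Symb^0(E,F)$ be elliptic and let $R$ be sufficiently large. Define
$u(x,\xi)=a(x,R\xi)$ on $S^*M$. Then $[a]=\langle u\rangle$.
\end{prop}

\begin{proof}
Take $R\ge4$ such that $a$ has a bounded inverse on $|\xi|\ge R/4$. Choose a
smooth non-decreasing function $\kappa$ with $\kappa(r)=r$ for $r\le R/2$ and
$\kappa(r)=R$ for $r\ge2R$. The symbol
$a_0(x,\xi)=a(x,\kappa(|\xi|)\,\xi/|\xi|)$ is elliptic of order zero. It equals
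$a$ for $|\xi|\le R/2$ and $u(x,\xi/|\xi|)$ for $|\xi|\ge2R$. Put $v=1$ on
$|\xi|\le R/2$ and $v=a_0^{-1}a$ on $|\xi|\ge R/4$. Then $a=a_0v$, and
Lemma~\ref{lem:swindle} applies to $v$. By \eqref{eq:mult},
$[a]=[a_0]+[v]=\langle u\rangle$.
\end{proof}

\section{Uniform $K$-theory}\label{sec:kth}

\subsection*{Vector bundles over the compactification}

Let $X$ be the spectrum of the sup-norm closure of $C_b^\infty(M)$. This is a
compact Hausdorff space in which $M$ is dense, known as the Samuel
compactification. Passing to $X$ turns uniform estimates into continuity.

\begin{lem}\label{lem:extend}
\begin{enumerate}
\item[(a)] Every bundle of bounded geometry over $M$ extends to $X$. The
$C_b^\infty$ bundle maps extend to a dense subspace of the continuous bundle maps
over $X$.
\item[(b)] Every complex vector bundle over $X$ is isomorphic to such an
extension.
\item[(c)] Let $V$ be the extension of $T^*M$ and $\Sigma$ its unit sphere
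bundle. The regular homomorphisms $E\to F$ over $S^*M$ extend to a dense subspace
of the continuous homomorphisms over $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Each $B_j$ meets boundedly many others, so the indices can be coloured with
finitely many colours such that balls of one colour are disjoint. Let $t_j$ be
the isometric trivialization of $E$ over $B_j$. Map $E$ into a trivial bundle by
$\iota=(\iota_\nu)_\nu$, where $\iota_\nu=\sum_{j\text{ of colour }\nu}\varphi_jt_j$.
Then $\iota$ is $C_b^\infty$ and $\iota^*\iota=\sum_j\varphi_j^2=1$. The
projection $\iota\iota^*$ has entries in $C_b^\infty(M)\subset C(X)$, and its
image over $X$ is the extension.

A $C_b^\infty$ map $g\colon E\to F$ extends as the matrix $\iota_Fg\iota_E^*$. In
particular, any other $C_b^\infty$ isometric embedding gives an isomorphic
extension. For density, approximate a matrix over $C(X)$ by one over
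$C_b^\infty(M)$ and compress it by the two projections.

(b) A projection over $C(X)$ is close to a self-adjoint matrix over
$C_b^\infty(M)$. The spectral projection $e$ of that matrix near $1$ is given by
a Cauchy integral, so it has entries in $C_b^\infty(M)$. Being close to the
original projection, it defines an isomorphic bundle. The connection $e\circ d$
on the image of $e$ has the $C_b^\infty$ curvature $e\,de\wedge de$, and the
inclusion into the trivial bundle is $C_b^\infty$.

(c) By (a) we may regard homomorphisms as matrices, and $V$ as the image of a
projection $q$ in $X\times\IR^n$. Let $B\subset\IR^n$ be the closed unit ball.
For regular $u$, the assignment
\[B\ni\eta\longmapsto\big(x\mapsto
\theta(|q_x\eta|)\,u(x,q_x\eta/|q_x\eta|)\big)\]
is a Lipschitz map into the matrices over $C(X)$. It therefore defines a
continuous function on $X\times B$, whose restriction to $\Sigma$ extends $u$.
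Polynomials in $\eta$ with coefficients in $C_b^\infty(M)$ are regular, and they
are dense in $C(\Sigma)$ by Stone--Weierstrass. Compressing by the projections
gives the density claim.
\end{proof}

\subsection*{Thom isomorphism}

Let $V$ be any Euclidean vector bundle over a compact Hausdorff space $X$, with
ball bundle $BV$ and sphere bundle $\Sigma$. The group $K^0(BV,\Sigma)$ is
generated by triples $(E,F,u)$, where $E,F$ are complex vector bundles over $X$
and $u$ is an isomorphism between their pull-backs to $\Sigma$. The relations are
additivity, invariance under isomorphisms of triples and homotopies of $u$, and
vanishing when $u$ is pulled back from $X$.

\begin{thomthm}[{\cite[Section 12]{ABS}, \cite[Section IV.5]{Kar}, \cite[Appendix C]{LM}}]
Let $V$ have even rank $m$, and let $\IS=\IS^+\oplus\IS^-$ be a bundle of graded
complex Clifford modules for $V$ of rank $2^{m/2}$. Then
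\[K^0(X)\to K^0(BV,\Sigma),\qquad
[E]\mapsto[\IS^+\otimes E,\ \IS^-\otimes E,\ c_+\otimes1_E]\]
is an isomorphism.
\end{thomthm}

We apply this to the space $X$ and the bundle $V$ of Lemma~\ref{lem:extend},
which is Step~3.

\begin{prop}\label{prop:reduction}
Let $M$ be spin$^c$ with Dirac operator $D$, and let $P$ be as in
Proposition~\ref{prop:resolvent}. Then $[P]=[D_E]-[D_F]$ for some bundles $E,F$
of bounded geometry.
\end{prop}

\begin{proof}
We first extend $\langle\,\cdot\,\rangle$ to $K^0(BV,\Sigma)$. Let $u$ be a
continuous isomorphism over $\Sigma$ between extended bundles. Since $\Sigma$ is
compact, all regular homomorphisms in a small ball around $u$ have bounded
inverses. They exist by Lemma~\ref{lem:extend}(c). Any two are joined by a
segment in that ball, so they have the same class, which we call
$\langle u\rangle$.

By construction $\langle u\rangle$ is locally constant in $u$, hence homotopy
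invariant. By \eqref{eq:mult} it turns direct sums and compositions into sums. If
$u$ is pulled back from $X$, we may approximate it by a $C_b^\infty$ bundle
isomorphism, so $\langle u\rangle=0$ by Lemma~\ref{lem:rules}(b). It follows that
$\langle u\rangle$ is also invariant under isomorphisms of triples. With
Lemma~\ref{lem:extend}(b) we obtain a homomorphism
\[\langle\,\cdot\,\rangle\colon K^0(BV,\Sigma)\to K_0^u(M).\]

By \eqref{eq:class} and Proposition~\ref{prop:homogeneous},
$[P]=\langle u\rangle$ for $u(x,\xi)=\chi(p(x,R\xi))_+$. Both $u$ and its inverse
are regular, so $u$ extends to an isomorphism over $\Sigma$.

The spinor bundle $\IS$ extends to $X$, and so does its Clifford multiplication,
being parallel. The Clifford relations persist because $M$ is dense. The Thom
isomorphism and Lemma~\ref{lem:extend}(b) now provide bundles $E,F$ of bounded
geometry with
\[[P]=\langle u\rangle=\langle c_+\otimes1_E\rangle-\langle c_+\otimes1_F\rangle .\]
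Finally, apply \eqref{eq:class} and Proposition~\ref{prop:homogeneous} to $D_E$.
For $|\xi|=1$ we have $\chi(ic(R\xi))=i\chi(R)\,c(\xi)$. Hence
$[D_E]=\langle c_+\otimes1_E\rangle$, and likewise for $F$.
\end{proof}

\section{Analytic indices}\label{sec:indices}

\subsection*{The trace density}

We need one elementary fact about bounded forms. Fix uniformly bounded smooth
$m$-forms $\omega_j$, compactly supported in $B_j$, with $\int\omega_j=1$.

\begin{lem}\label{lem:exact}
Let $r>0$, and let $\alpha_j$ be uniformly bounded smooth $m$-forms supported in
$B_r(x_j)$ with $\int\alpha_j=0$. Then $[\sum_j\alpha_j]=0$ in $\Hb$.
\end{lem}

\begin{proof}
Consider first a form of integral zero which is compactly supported in a
coordinate cube of fixed size. Integrating one variable at a time gives a
primitive compactly supported in the cube, with sup-norm at most a constant times
that of the form. In general put $c_{ij}=\int\varphi_i^2\alpha_j$. Then
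$\sum_ic_{ij}=0$, so
\[\alpha_j=\sum_i(\varphi_i^2\alpha_j-c_{ij}\omega_i)+\sum_ic_{ij}(\omega_i-\omega_j).\]
Following a shortest geodesic, write each $\omega_i-\omega_j$ that occurs as a
sum of boundedly many differences $\omega_l-\omega_{l'}$ with
$B_l\cap B_{l'}\ne\emptyset$. As $\varepsilon$ is small, every piece now lies in
one cube. So $\alpha_j=d\beta_j$, where the $\beta_j$ are uniformly bounded and
supported within a fixed distance of $x_j$. The form $\sum_j\beta_j$ is a bounded
primitive.
\end{proof}

Let $H$ be a non-degenerate module. An operator $T$ has \emph{finite propagation}
if there is an $r$ such that $fTg=0$ whenever the supports of $f$ and $g$ are
more than $r$ apart. The \emph{uniform Roe algebra} $C_u^*(H)$ is the norm
closure of the finite propagation operators in $\frakC$. Put
\[\|K\|_{\cL}=\|K\|+\sup_j\|K\varphi_j\|_{\mathrm{tr}} .\]
The operators for which this norm is finite form a Banach space. Let $\cL_0$
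consist of those of finite propagation, and let $\cL$ be the closure of $\cL_0$
in this space. Define a continuous linear map
\[\tau\colon\cL\to\Hb,\qquad
\tau(K)=\Big[\sum_j\Tr(\varphi_jK\varphi_j)\,\omega_j\Big].\]

We use the density theorem \cite[Appendix]{Bost} in the following form. Let
$A\subset A'$ be a continuous dense inclusion of Banach algebras. Suppose that a
matrix over the unitization of $A$ is invertible whenever it is invertible over
the unitization of $A'$. Then the inclusion induces an isomorphism on $K_0$.

\begin{lem}\label{lem:trace}
\begin{enumerate}
\item[(a)] $\cL$ is a Banach algebra contained in $C_u^*(H)$, and
$K_0(\cL)\cong K_0(C_u^*(H))$.
\item[(b)] If $K\in\cL$ and $T$ has finite propagation, then $TK,KT\in\cL$ and
$\tau(TK)=\tau(KT)$. Moreover, $\tau$ is a trace on $\cL$.
\item[(c)] Let $H=L^2(S)$. Let $K$ be a smoothing operator of finite propagation,
or a limit of such operators in all Sobolev operator norms. Then $K\in\cL$ and
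$\tau(K)=[\tr K(x,x)\,dM]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $K\in\cL_0$ and let $f$ run through a test family. Inserting
$1=\sum_j\varphi_j^2$ to the right of $K$ shows that $Kf$ and $fK$ have uniformly
bounded trace norms. So $K\in\frakC$, and hence $\cL\subset C_u^*(H)$.

Conversely, let $K\in\frakC$ have finite propagation, and write
$K=\sum_{i,j}\varphi_i(\varphi_iK\varphi_j)\varphi_j$. The matrix
$(\varphi_iK\varphi_j)$ has at most $N$ non-zero entries in each row and column,
for some $N$, and its entries are uniformly approximable. Replace each non-zero
entry by a $\delta$-close operator of uniformly bounded rank. This gives an
element of $\cL_0$ within $N\delta$ of $K$. So $\cL$ is dense.

The inequality $\|TK\|_{\cL}\le\|T\|\,\|K\|_{\cL}$ shows that $\cL$ is a Banach
algebra and a left ideal in $C_u^*(H)$. The identity
$(1-K)^{-1}=1+(1-K)^{-1}K$, applied to matrices, then verifies the hypothesis of
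the density theorem.

(b) Inserting $\sum_i\varphi_i^2$ between $K$ and $T$ gives
$\|KT\|_{\cL}\le C_T\|K\|_{\cL}$. So $TK,KT\in\cL$, and by continuity both trace
identities need only be checked for $K\in\cL_0$ and $T$ of finite propagation.
The numbers $c_{ij}=\Tr(\varphi_iT\varphi_j\cdot\varphi_jK\varphi_i)$ are
bounded, and they vanish when $d(x_i,x_j)$ is large. By cyclicity of $\Tr$,
\[\tau(TK)-\tau(KT)=\Big[\sum_{i,j}c_{ij}(\omega_i-\omega_j)\Big].\]
This is zero by Lemma~\ref{lem:exact}.

(c) By (S2), $\|K\|_{\cL}\le C\|K\|_{H^{-m-1}\to L^2}$ for smoothing $K$, so
$K\in\cL$. By Sobolev embedding the kernel of $K$ is smooth and bounded, and
$\Tr(\varphi_jK\varphi_j)=\int\varphi_j^2\tr K(x,x)\,dM$. Now apply
Lemma~\ref{lem:exact} to
$\alpha_j=\Tr(\varphi_jK\varphi_j)\,\omega_j-\varphi_j^2\tr K(x,x)\,dM$.
\end{proof}

Thus $\tau$ induces a homomorphism $\tau_*\colon K_0(C_u^*(H))\to\Hb$. It is
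compatible with direct sums and with unitary equivalences of modules.

\subsection*{Index map on uniform $K$-homology}

Let $T\colon H^+\to H^-$ be a cycle of finite propagation between non-degenerate
modules, and let $H=H^+\oplus H^-$. Put $R_+=1-T^*T$ and $R_-=1-TT^*$. The index
of $T$, that is, its image under the boundary map in $K$-theory, is
$\Ind T=[e_T]-[e_0]\in K_0(C_u^*(H))$, where
\begin{equation}\label{eq:idem}
e_T=\begin{pmatrix}R_+^2&R_+(1+R_+)T^*\\ TR_+&1-R_-^2\end{pmatrix},\qquad
e_0=\begin{pmatrix}0&0\\0&1\end{pmatrix}
\end{equation}
are the usual idempotents \cite[Section 2]{CM}.\footnote{Here one adjoins the
projections onto $H^+$ and $H^-$ to $C_u^*(H)$ and to $\cL$. By
Lemma~\ref{lem:trace}(b), $\tau$ remains a trace when it is set to zero on them.}
They depend continuously on $T$. If $R_\pm\in\cL$, then $e_T-e_0\in\cL$, and so
\begin{equation}\label{eq:fedosov}
\tau_*\Ind T=\tau(R_+^2)-\tau(R_-^2).
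\end{equation}

For an arbitrary cycle $T$ put $\widetilde T=\sum_j\varphi_jT\varphi_j$. This
operator has finite propagation and norm at most $\|T\|$. For
$f\in C_c^\infty(M)$ we have
\[(\widetilde T-T)f=\sum_{j:\ \varphi_jf\ne0}[\varphi_j,T]\,\varphi_jf ,\]
and similarly for $f(\widetilde T-T)$. The number of terms is bounded on a test
family, so $\widetilde T-T\in\frakC$. Hence $\widetilde T$ restricts to a cycle
between the non-degenerate parts of the two modules.

\begin{defn}[Analytic index class]\label{def:aind}
We set $\aind[T]=\tau_*\Ind\widetilde T$ and $\aind(P)=\aind[P]$.
\end{defn}

The assignment $T\mapsto\widetilde T$ is norm continuous and respects direct sums
and unitary equivalence. Therefore
\begin{equation}\label{eq:hom}
\aind\colon K_0^u(M)\to\Hb\quad\text{is a well-defined homomorphism.}
\end{equation}
If $T$ already has finite propagation and the modules are non-degenerate, the
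segment from $T$ to $\widetilde T$ shows that $\aind[T]=\tau_*\Ind T$.

\begin{rem}
This is the class defined in \cite[Sections 6.4 and 7.1]{Eng14}. There the
assembly map sends $[T]$ to $\Ind\widetilde T$, transported to $L^2(S)$ by an
isometry $W$ of finite propagation. The transport does not affect $\tau_*$,
because $\tau(WKW^*)=\tau(K)$ by Lemma~\ref{lem:trace}(b), applied on the direct
sum of the two modules. The result is represented by idempotents built from
operators as in Lemma~\ref{lem:trace}(c), and the map
$K\mapsto[\tr K(x,x)\,dM]$ is applied. By that lemma this map is $\tau$.
\end{rem}

\subsection*{Operators of Dirac type}

Let $D$ be a graded operator of Dirac type. We quote three facts from
\cite[Sections 1 and 2]{Roe}; for the first see also \cite[Section 10.3]{HR}.
\begin{enumerate}
\item[(D1)] If $f$ is a bounded function whose distributional Fourier transform
has compact support, then $f(D)$ has finite propagation.
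\item[(D2)] If $f$ is a Schwartz function, then $f(D)$ is smoothing and has a
$C_b^\infty$ kernel.
\item[(D3)] There are bounded smooth $m$-forms $\Psi_l$ such that, uniformly on
$M$ as $s\to0$,
\[\str e^{-sD^2}(x,x)\,dM=\sum_{l=0}^m s^{(l-m)/2}\,\Psi_l+O(s^{1/2}).\]
\end{enumerate}
Here $\str$ is the fibrewise supertrace. The topological index class is by
definition $I_t(D)=[\Psi_m]$.

\begin{prop}\label{prop:dirac}
$\aind(D)=I_t(D)$ in $\Hb$.
\end{prop}

\begin{proof}
For an even Schwartz function $f$ put $\gamma(f)=[\str f(D)(x,x)\,dM]$. We first
show that $\gamma(f)$ depends only on $f(0)$. If $f(0)=0$, then $f(t)=tg(t)$ with
$g$ an odd Schwartz function. Put $G=g(D)$ and let $\phi\in C_c^\infty(M)$. Write
$\Str$ for the integral of $\str$ of a kernel along the diagonal. Since $D$ and
$G$ are odd, integration by parts gives $\Str(D\phi G)=-\Str(\phi GD)$. Hence
\[\Str(c(d\phi)G)=\Str([D,\phi]G)=-2\Str(\phi f(D)).\]
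This says that $\str f(D)(x,x)$ is the divergence of the vector field $Y$ defined
by $\xi(Y)=\frac12\str(c(\xi)G(x,x))$. The field $Y$ is bounded by (D2), so
$\gamma(f)=0$.

Next choose an odd function $\psi$ with limits $\pm1$ whose derivative is a
non-negative Schwartz function with compactly supported Fourier transform. Then
$\psi(D)_+$ represents $[D]$ and has finite propagation by (D1). The function
$h=1-\psi^2$ is an even Schwartz function with $h(0)=1$, and $h(D)$ has finite
propagation. By \eqref{eq:fedosov} and Lemma~\ref{lem:trace}(c),
$\aind(D)=\gamma(h^2)$. So for every $s>0$,
\[\aind(D)=\gamma\big(t\mapsto e^{-st^2}\big)
=\sum_{l=0}^m s^{(l-m)/2}\,[\Psi_l]+O(s^{1/2})\]
in the normed space $\Hb$. The left-hand side does not depend on $s$. Letting
$s\to0$ gives successively $[\Psi_0]=\dots=[\Psi_{m-1}]=0$ and
$[\Psi_m]=\aind(D)$.
\end{proof}

\section{Index theorem}\label{sec:thm}

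\begin{proof}[Proof of the Main Theorem]
Proposition~\ref{prop:reduction} and Corollary~\ref{cor:cap} give a presentation
\eqref{eq:cap} with the spin$^c$ Dirac operator. Now take any presentation
\eqref{eq:cap}, with any graded operator $D$ of Dirac type. By
Corollary~\ref{cor:cap} it reads $[P]=[D_E]-[D_F]$. Then \eqref{eq:hom} and
Proposition~\ref{prop:dirac} yield
\[\aind(P)=\aind(D_E)-\aind(D_F)=I_t(D_E)-I_t(D_F).\]
So the right-hand side does not depend on the presentation, and
$\tind(P)=\aind(P)$.
\end{proof}

\begin{rem}
If $M$ is amenable, Roe's averaging functionals are continuous and vanish on
differentials of bounded forms, so they are defined on $\Hb$. Applying them gives
equality of the averaged indices for every F{\o}lner sequence and every
ultrafilter.

Our argument shows only that classes of pseudodifferential operators lie in the
image of the cap product, which is what the theorem requires. It does not reprove
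the full duality theorem of \cite{Eng19}.
\end{rem}

\end{document}
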